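\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\MP}{M_{\text P}}
\newcommand{\cyc}{\sum_{\text{cyc}}}
\begin{document}

\begin{center}
{\Large\bf Optimal Cutoff of a Massive Rarita-Schwinger Field\\
Coupled to Gravity and Electromagnetism}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how far in energy the two-body tree amplitudes of a massive spin-3/2 field can be kept
perturbative when arbitrary non-minimal couplings and counter-terms are allowed. For a Dirac field of
charge $e$ coupled to electromagnetism and gravity, the optimal cutoff is
$\min\{m/\sqrt e,\ \max[\sqrt e\,\MP,\,(m^3\MP^2)^{1/5}]\}$. Whenever $e\ll m/\MP$, this is parametrically
below both known bounds, $m/\sqrt e$ and $\sqrt{m\MP}$. With gravity alone, the optimal cutoff in $d$
dimensions is $(m^3\MP^{d-2})^{1/(d+1)}$, the only exception being a single Majorana field in $d=4$.
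The upper bounds follow from sum rules that no contact term can change, and explicit Lagrangians attain them.
\end{abstract}

\section{Introduction}

In $d\geq4$ dimensions, a free spin-3/2 field of mass $m$ has the Lagrangian~\cite{RS}
\begin{equation}
\mathcal L_{\text{free}}=-\tfrac i2\,\bar\psi_\mu\left(\gamma^{\mu\nu\rho}\partial_\nu+m\gamma^{\mu\rho}\right)\psi_\rho .
\end{equation}
We take $\psi_\mu$ to be real, with $4N$ spinor components.\footnote{The signature is mostly plus. The
$\gamma^\mu$ are real, with $\gamma^0$ antisymmetric and the others symmetric, and $\bar u=u^T\gamma^0$.
Complex fields are split into real and imaginary parts. We write $\hat\gamma=\gamma^0\gamma^1\gamma^2\gamma^3$,
so that $\hat\gamma^2=-1$, and $(a\wedge b)_{\mu\nu}=a_\mu b_\nu-a_\nu b_\mu$. All momenta are incoming.}
In four dimensions $N=1$ is a Majorana field and $N=2$ a Dirac field. For $d\geq5$ one always has $N\geq2$.

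Interactions of this field become strong at a finite energy. From a St\"uckelberg analysis,
Rahman~\cite{Rahman} obtained the model-independent upper bounds
\begin{equation}\label{old}
\Lambda_{\text{em}}=m/\sqrt e,\qquad \Lambda_{\text g}=\sqrt{m\MP}
\end{equation}
on the cutoff. The first, which goes back to Ref.~\cite{PR1}, concerns a Dirac field without gravity. The second
concerns one Majorana field, and is the scale familiar from broken supergravity~\cite{Casalbuoni}. One might expect
a charged, gravitating field to reach the smaller of the two scales. We will see that in general it cannot.

Later work has approached such questions on shell. Bonifacio and Hinterbichler bounded the growth of massive spin-1
and spin-2 amplitudes in the presence of arbitrary contact terms~\cite{BH}, and self-interactions of spin 3/2 were
studied in Ref.~\cite{MRS}. Closest to this paper are the works of Gherghetta and Ke~\cite{GK}, who impose massless
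Ward identities, and of Bellazzini, Pomarol, Romano and Sciotti~\cite{BPRS}, who impose positivity on a
CP-invariant ansatz (see also~\cite{DGP}). Both find that a Dirac field requires gravity together with a photon
coupled as in $\mathcal N=2$ supergravity. The special role of $e\sim m/\MP$ is therefore known. What has not been
determined, to our knowledge, is the highest cutoff available at given $m$, $e$ and $\MP$.

To pose this question precisely, consider
\begin{equation}\label{L}
\frac{\mathcal L}{\sqrt{-g}}=\frac{R}{2\kappa^2}-\tfrac14F_{\mu\nu}^2
-\tfrac i2\,\bar\psi_\mu\left(\gamma^{\mu\nu\rho}D_\nu+m\gamma^{\mu\rho}\right)\psi_\rho+\dots,
\qquad D_\mu=\nabla_\mu+eA_\mu Q,
\end{equation}
with $\kappa^2=\MP^{2-d}$. The photon is included only for $d=4$, $N=2$, where $Q$ is the antisymmetric flavor
matrix with $Q^2=-1$. The ellipsis stands for any real, covariant, $U(1)$-invariant operators that contain at least
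three factors of $\psi$, $F$ or the curvature, and at most $n_0$ derivatives. Their coefficients are
unrestricted, and no discrete symmetry is assumed.

Let $B(E)$ be the largest modulus of a $2\to2$ tree amplitude with center-of-mass energy in $[E/2,E]$ and scattering
angle in $[\pi/3,2\pi/3]$. Let $B_*(E)$ be its infimum over the Lagrangians~(\ref{L}). The optimal cutoff $\Lambda$
is the energy at which $E^{d-4}B_*(E)$ reaches unity. The symbols $\lesssim$ and $\asymp$ denote one-sided and
two-sided bounds, valid for $E/m$ large, with constants that depend only on $d$, $N$ and $n_0\geq1$. For gravity
alone we will prove
\begin{equation}\label{I}
B_*(E)\asymp\frac{\kappa^2E^4}{m^2}\quad(N=1),\qquad\qquad B_*(E)\asymp\frac{\kappa^2E^5}{m^3}\quad(N\geq2).
\end{equation}
For the four-dimensional charged field we will prove, uniformly in $e$ and $\MP$,
\begin{equation}\label{II}
B_*(E)\asymp\frac{e^2E^4}{m^4}+\min\left\{\frac{E^4}{e^2\MP^4},\ \frac{E^5}{m^3\MP^2}\right\}.
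\end{equation}
Our tool is the all-line transverse shift of Ema et al.~\cite{ALT}, which Ref.~\cite{GK} used to construct gravitino
amplitudes. We use it instead to obtain superconvergence relations, in the spirit of Ref.~\cite{super}, whose
violation is controlled by $B(E)$.

Section 2 derives these sum rules and, from them, the lower bounds in~(\ref{I}) and~(\ref{II}). Section 3 constructs
Lagrangians that attain the bounds, and finds all cubic couplings that allow $E^4$ growth. Section 4 discusses
additional fields and the scope of the results.

\section{Ultraviolet Cutoff}

Only the four-fermion amplitude $\mathcal A$ is needed in this section. In estimates we set $m=1$.

\subsection{Two Sum Rules}

Let $n,\bar n$ be real null vectors with $n\cdot\bar n=-1$, and let $k$ be orthogonal to both. We parametrize the
process $1+3\to2+4$ by
\begin{equation}\label{kin}
p_{1,2}=\pm(P\bar n+\bar Pn)+\tfrac12k,\qquad p_{3,4}=\pm(Pn+\bar P\bar n)-\tfrac12k,\qquad
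\bar P=\frac{m^2+k^2/4}{2P}.
\end{equation}
The product of the propagator denominators is
\begin{equation}
\Delta=(p_1+p_2)^2(p_2+p_3)^2(p_3+p_1)^2=-4k^2(P^2-\bar P^2)^2 .
\end{equation}
We use the light-front spin basis. It is obtained from an orthonormal rest-frame basis by a boost in the $n\bar n$
plane, followed by a null rotation with parameter $\pm k/2P$. The null rotation fixes $n$ for particles 1, 2 and
$\bar n$ for particles 3, 4. In this basis $\Delta\mathcal A$ is a polynomial in $k$, $P$ and $1/P$, with degrees
bounded in terms of $n_0$. Write $\Delta\mathcal A=\sum_\nu\mathcal N_\nu$, where $\mathcal N_\nu$ is homogeneous
of degree $\nu+6$ in $(P,k)$.

For large $E$, the window that defines $B(E)$ contains a fixed open set of the variables $(P,k)/E$. On this set
$|\Delta\mathcal A|\lesssim E^6B$. All norms on a finite-dimensional space are equivalent, so the coefficients obey
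\begin{equation}\label{coef}
\|\mathcal N_\nu\|\lesssim B(E)/E^\nu .
\end{equation}

Now let $q_i$ be real null momenta given by~(\ref{kin}) with $m=0$, at a point $(P_0,k_0)$ where $\Delta\neq0$.
Consider the complex line~\cite{ALT}
\begin{equation}\label{line}
p_i(z)=zq_i-w_i,\qquad \psi_{i\mu}=q_{i\mu}u_i,
\end{equation}
where $\sum_iw_i=0$, $q_i\cdot w_i=0$, $\slashed q_iu_i=0$ and $i\slashed w_iu_i=-mu_i$. These wave functions are
on shell for every $z$. At large $z$ we expand
\begin{equation}
\mathcal A(z)=\text{polynomial}+\frac{\mathcal S_1}{z}+\frac{\mathcal S_2}{z^2}+\dots.
\end{equation}
Contact terms are polynomial in $z$, so they contribute to neither $\mathcal S_1$ nor $\mathcal S_2$.

To relate these numbers to $B$, note that where $\Delta\neq0$ the Gram matrix of $p_1,p_2,p_3$ is non-degenerate, and
$P,|k|$ are good coordinates on the space of invariants. The implicit function theorem then gives
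$p_i(z)=L(z)\,p_i(P(z),k(z))$ with a complex Lorentz transformation $L$. Here $L$, $P/z$ and $k/z$ are holomorphic in
$1/z$ and tend to $1$, $P_0$ and $k_0$.

It remains to expand $L^{-1}\psi_i$ in the light-front basis. For particles 1 and 2 consider the spinors
\begin{equation}
\slashed n\,n^\mu\psi_\mu,\qquad \slashed n\,n^\mu(p\wedge\psi)_{\mu j},
\end{equation}
with $j$ transverse. They are invariant under null rotations that fix $n$, and scale as $P^{3/2}$ under the boost.
They also determine $\psi$. Indeed, $\slashed n$ annihilates no solution of the Dirac equation, so their vanishing
gives $n\cdot\psi=0$, then $\psi_j=0$, and finally $\psi=0$ because $p\cdot\psi=0$. The light-front components of
$\psi$ are therefore $P^{-3/2}$ times fixed linear functions of $\psi$ and $p\wedge\psi$. The same holds for
particles 3 and 4.

On the line~(\ref{line}), both $\psi_i$ and $p_i\wedge\psi_i$ are independent of $z$. Each leg thus supplies a factor
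$O(z^{-3/2})$, and $\mathcal N_\nu$ contributes $O(z^{\nu-6})$ to $\mathcal A(z)$. Hence $\mathcal S_1$ is a fixed
linear function of the $\mathcal N_\nu$ with $\nu\geq5$, and $\mathcal S_2$ of those with $\nu\geq4$.
By~(\ref{coef}), on any fixed line,
\begin{equation}\label{SR}
|\mathcal S_1|\lesssim B(E)/E^5,\qquad |\mathcal S_2|\lesssim B(E)/E^4 .
\end{equation}

\subsection{Exchange Amplitudes}

Among the non-minimal operators we single out the Pauli terms
\begin{equation}\label{Pauli}
\mathcal L_{\text{Pauli}}=-\tfrac i2F_{\mu\nu}\left(\bar\psi^\mu Q\,\mathsf a\,\psi^\nu
+\tfrac12\bar\psi_\rho Q\,\mathsf b\,\gamma^{\mu\nu\rho\sigma}\psi_\sigma\right),
\end{equation}
where $\mathsf a=a_0+a_5\hat\gamma$ and $\mathsf b=b_0+b_5\hat\gamma$ have real coefficients. The other operators are
dealt with in Sections 2.3 and 2.4.

The spin states are spanned by the highest-weight wave functions $\psi_{i\mu}=\epsilon_{i\mu}u_i$, with
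$i\slashed p_iu_i=mu_i$, $\slashed\epsilon_iu_i=0$ and $\epsilon_i^2=\epsilon_i\cdot p_i=0$. For the pair (12)
define $k=p_1+p_2$, $J^\mu=\bar u_1\gamma^\mu u_2$, $f=\epsilon_1\wedge\epsilon_2$, and
\begin{equation}\label{XZ}
X^\nu=k_\mu f^{\mu\nu},\qquad Z=X+(\epsilon_1\cdot\epsilon_2)(p_1-p_2),\qquad Y=X+Z.
\end{equation}
Equivalently, $Z^\nu=\epsilon_{1\mu}(p_2\wedge\epsilon_2)^{\mu\nu}-(1\leftrightarrow2)$. A prime will denote the same
quantity for the pair (34). The Dirac equation gives $k\cdot J=0$.

Up to terms bilinear in $\gamma\cdot\psi$ and $D\cdot\psi$, which do not affect these vertices, the minimal Lagrangian
is $-\frac i2\bar\psi^\mu(\slashed D-m)\psi_\mu$. Its stress tensor, and the electromagnetic (EM) current, are
\begin{align}
T^{\mu\nu}&=\tfrac14\left(J^\mu Y^\nu+J^\nu Y^\mu\right),\qquad
j^\mu=-(\bar u_1Q\mathsf au_2)X^\mu+\tilde\jmath^{\,\mu},\label{Tj}\\
\tilde\jmath^{\,\mu}&=-i(e-2mb_0)(\epsilon_1\cdot\epsilon_2)\,\bar u_1Q\gamma^\mu u_2-(\bar u_1Q\mathsf bu_2)Z^\mu.\label{jt}
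\end{align}
The term $2X$ in $Y$ comes from the spin connection acting on the vector index. For the $\mathsf b$ term we used the
Gordon identity, after reducing $\frac12F_{\mu\nu}\gamma^{\mu\nu\rho\sigma}$ to
$F^{\rho\sigma}-\frac12\eta^{\rho\sigma}F_{\mu\nu}\gamma^{\mu\nu}$ between $\gamma$-traceless fields.
The exchange amplitude is the sum over cyclic permutations of $1,2,3$ of
\begin{equation}\label{exch}
\mathcal A_{12|34}=\frac{\kappa^2}{8k^2}\left[G(Y,Y')-\frac{2(J\cdot Y)(J'\cdot Y')}{d-2}\right]+\frac{j\cdot j'}{k^2},
\end{equation}
where $G(V,W)=(J\cdot J')(V\cdot W)+(J'\cdot V)(J\cdot W)$.

Its leading growth can be removed by the counter-term
\begin{equation}\label{ct}
\mathcal L_{\text{c.t.}}=\frac{\kappa^2}{32}\,\Theta_{\mu\nu\rho}\left(\Theta^{\mu\nu\rho}+2\Theta^{\mu\rho\nu}\right)
+\tfrac14\Omega_{\mu\nu}\Omega^{\mu\nu},
\end{equation}
with $\Theta_{\mu\nu\rho}=\bar\psi_\mu\gamma_\rho\psi_\nu$ and $\Omega_{\mu\nu}=\bar\psi_\mu Q\mathsf a\psi_\nu$.
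These are the usual quartic structures of supergravity. To see the cancellation, consider any family of states for
which, as $z\to\infty$,
\begin{equation}\label{family}
p_i=zq_i+O(1),\qquad \epsilon_i=p_i+w_i,\qquad w_i=O(1),\qquad u_i=O(\sqrt z).
\end{equation}
Then $Z=O(z^2)$, $J\cdot X=0$, and $X/k^2=zr+O(1)$ with $r=\frac12(q_2-q_1)$. Since
$k\wedge f=-(w_1+w_2)\wedge f$, we have $f=k\wedge X/k^2+f_\perp$, where $f_\perp$ is orthogonal to $k$ and only $O(z)$.
Using $k'=-k$ and $k\cdot J=k\cdot J'=0$, one finds
\begin{equation}
\tfrac12f_{\mu\nu}f'^{\mu\nu}=-\frac{X\cdot X'}{k^2}+O(z^2),\qquad
f_{\mu\nu}J'^\nu f'^{\mu\rho}J_\rho=-\frac{(J'\cdot X)(J\cdot X')}{k^2}+O(z^4).
\end{equation}
On the pair (12), $\Theta_{\mu\nu\rho}\to f_{\mu\nu}J_\rho$ and $\Omega_{\mu\nu}\to f_{\mu\nu}\bar u_1Q\mathsf au_2$.
Thus~(\ref{ct}) cancels the $XX'$ terms of~(\ref{exch}) up to $O(z^4)$. What remains in this channel is $O(z^5)$:
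\begin{equation}\label{z5}
z\left\{\frac{\kappa^2}8\left[G(Z,r')+G(r,Z')\right]-(\bar u_3Q\mathsf au_4)\,r'\cdot\tilde\jmath
-(\bar u_1Q\mathsf au_2)\,r\cdot\tilde\jmath^{\,\prime}\right\}+O(z^4).
\end{equation}

To evaluate these expressions we put all momenta and polarizations in four dimensions. The spinor space factorizes
as $\mathbb R^4\otimes\mathbb R^N$, and the extra $\gamma$-matrices act on $\mathbb R^4$ as $\hat\gamma$. Take
$u_i=v_i\otimes\xi_i$ and $\epsilon_i^\mu=\bar v_i\gamma^\mu v_i$, and let $K^\mu=\bar v_1\gamma^\mu v_2$. The Dirac
equation gives $(p_i\wedge\epsilon_i)^{\mu\nu}=im\,\bar v_i\gamma^{\mu\nu}v_i$. The Fierz identity gives
$\slashed\epsilon_iv_i=0$ and $\slashed\epsilon_1v_2=-2\slashed Kv_1$. Therefore
\begin{equation}\label{Z}
Z=-4im\,(\bar v_1v_2)K .
\end{equation}
For the flavors we write $\delta_{ij}=\xi_i^T\xi_j$ and $\Pi_3=\delta_{13}\delta_{24}-\delta_{14}\delta_{23}$, with
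$\Pi_1,\Pi_2$ defined cyclically. When $N=2$, $\Pi_3=(\xi_1^TQ\xi_2)(\xi_3^TQ\xi_4)$. For any three numbers $h_i$,
\begin{equation}\label{flavor}
\cyc\delta_{12}\delta_{34}(h_2-h_1)=-\cyc\Pi_3h_3 .
\end{equation}

Let the $q_i$ lie in the 012-space, which has real $2\times2$ Dirac matrices $\sigma^\mu$ with
$\sigma^0\sigma^1\sigma^2=1$. In terms of Pauli matrices $\tau_i$, choose $\gamma^\mu=\sigma^\mu\otimes\tau_3$ for
$\mu\leq2$ and $\gamma^3=1\otimes\tau_1$. Write $q_i^\mu=\bar\lambda_i\sigma^\mu\lambda_i$ and
$\langle ij\rangle=\bar\lambda_i\lambda_j$. For one choice of the sign of $\lambda_4$, momentum conservation reads
\begin{equation}
x_1\equiv\langle23\rangle=\langle14\rangle,\quad x_2\equiv\langle31\rangle=\langle24\rangle,\quad
x_3\equiv\langle12\rangle=\langle34\rangle,\quad x_1^2+x_2^2+x_3^2=0.
\end{equation}
The spinors with $\bar v_i\gamma v_i=q_i$, and the corresponding vectors $w_i$, are
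\begin{equation}\label{vw}
v_i=\lambda_i\otimes\begin{pmatrix}\cos\phi_i\\ \sin\phi_i\end{pmatrix},\qquad
w_i=im\left(\cos2\phi_i\;\mathbf e_i+\sin2\phi_i\;\mathbf e_\perp\right)\mod q_i .
\end{equation}
Here $\mathbf e_\perp$ is the unit vector along the 3-axis, and $\mathbf e_i\perp q_i$ lies in the 012-space with
$(\mathbf e_i\cdot\sigma)\lambda_i=\lambda_i$. The $q_i$ span that space, so $\sum_iw_i=0$ can be arranged precisely when
\begin{equation}\label{Sigma}
\Sigma\equiv\tfrac12\sum_i\sin2\phi_i=0 .
\end{equation}
Let $C,S$ be the cosine and sine of $\phi_1+\phi_2$, and $c,s$ those of $\phi_2-\phi_1$. With the identity
$(\bar\lambda_i\sigma^\mu\lambda_j)(\bar\lambda_k\sigma_\mu\lambda_l)
=2\langle il\rangle\langle kj\rangle-\langle ij\rangle\langle kl\rangle$ we obtain
\begin{equation}\label{table}
\begin{gathered}
\bar v_1v_2=x_3C,\qquad \bar v_1\hat\gamma v_2=x_3S,\qquad K=c\,\bar\lambda_1\sigma\lambda_2+s\,x_3\mathbf e_\perp,
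\qquad K^2=x_3^2,\\
q_1\cdot q_2=-2x_3^2,\qquad K\cdot r'=-2x_1x_2\,c,\qquad K'\cdot r=-2x_1x_2\,c',\\
K\cdot K'=cc'(x_2^2-x_1^2)+ss'x_3^2=x_2^2\cos\theta_2-x_1^2\cos\theta_1,
\end{gathered}
\end{equation}
where $\theta_3=\phi_1+\phi_2-\phi_3-\phi_4$ and cyclically. We abbreviate $\omega=8im\,x_1x_2x_3$.

\subsection{Gravitational Coupling}

Consider the planar line, $\phi_i=0$. Here $S=0$, so $J$ has no extra-dimensional components. The momentum $k(z)$ lies
in the 012-space and is orthogonal to the two independent vectors $K$ and $K'$. Consequently
\begin{equation}
k(z)=(z-z_3)(q_1+q_2),\qquad k^2=-4x_3^2(z-z_3)^2,
\end{equation}
for some $z_3$, and cyclically. At the pole, the whole exchanged momentum vanishes. Every non-minimal graviton vertex
contains the linearized curvature, and hence two powers of $k$. Diagrams with such a vertex are polynomial in $z$.
Thus \emph{on the planar line, the sum rules are independent of all non-minimal gravitational couplings}.

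The Dirac equation gives $K\cdot p_2=-imx_3$. On the other hand, $2p_2=(p_1+p_2)+(p_2+p_3)-(p_3+p_1)$ gives
$K\cdot p_2=(z_2-z_1)x_1x_2$. Choosing the origin so that $z_1+z_2+z_3=0$, we find
\begin{equation}
\omega z_3=-\tfrac83m^2y_3,\qquad y_3\equiv x_2^2-x_1^2 .
\end{equation}
We keep the photon for later use. On this line $X=-4x_3^2(z-z_3)r$, $Z=-4imx_3K$ and
$\tilde\jmath=2ie\,x_3^2(\xi_1^TQ\xi_2)K$. Up to a constant, Eq.~(\ref{exch}) becomes
\begin{equation}
\frac{\omega}{z-z_3}\left[\frac{\kappa^2}2\delta_{12}\delta_{34}y_3+\frac{ea_0}m\Pi_3x_3^2\right]
+\frac1{(z-z_3)^2}\left[\kappa^2m^2\delta_{12}\delta_{34}\Big(y_3^2-\frac{x_3^4}{d-2}\Big)+e^2\Pi_3x_3^2y_3\right].
\end{equation}
Adding the three channels and using~(\ref{flavor}), we get
\begin{align}
\mathcal S_1&=\omega\left(\frac{ea_0}m-\frac{\kappa^2}2\right)\cyc\Pi_3x_3^2,\label{S1}\\
\mathcal S_2&=-\kappa^2m^2\cyc\delta_{12}\delta_{34}\left(\frac{y_3^2}3+\frac{x_3^4}{d-2}\right)
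+\left(e^2-\tfrac83mea_0\right)\cyc\Pi_3x_3^2y_3 .\label{S2}
\end{align}

Two choices of real unit flavor vectors will suffice. For four equal flavors all $\Pi_i$ vanish, and
$\mathcal S_2=-\frac{d-1}{d-2}\kappa^2m^2\sum_ix_i^4\neq0$. If $N\geq2$ we may also take
\begin{equation}\label{choice}
\xi_1=\xi_3\perp\xi_2=\xi_4,\qquad (\Pi_1,\Pi_2,\Pi_3)=(-1,0,1).
\end{equation}
The sums over $\Pi$ in~(\ref{S1}) and~(\ref{S2}) are then $x_3^2-x_1^2$ and $-x_2^4-2x_1^2x_3^2$. Both are non-zero at
a generic angle. Without the photon, Eq.~(\ref{SR}) therefore gives
\begin{equation}\label{lowI}
B(E)\gtrsim\kappa^2E^4/m^2\quad(N\geq1),\qquad B(E)\gtrsim\kappa^2E^5/m^3\quad(N\geq2),
\end{equation}
for every Lagrangian~(\ref{L}). These are the lower bounds in~(\ref{I}).

\subsection{Combined EM and Gravitational Coupling}

Now let $d=4$ and $N=2$. By~(\ref{S1}), a magnetic moment can cancel the gravitational $E^5$ term, but at small charge
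that moment must be large. To bound it we need control of all the cubic vertices.

In~(\ref{kin}) take $k=\zeta k_*$, where $k_*$ is a fixed complex null transverse vector. The exchanged boson is then
on shell, and its two polarizations are built from $n$ and from $\bar n$. Split $\bar v_1v_2=\alpha+\beta$ into its two
chiral parts. The null rotation generated by $n\wedge k$ acts on one chirality only. So one part, which we call
$\alpha$, is independent of $\zeta$, while $\beta-\alpha$ is a non-zero multiple of $\zeta$.

By the classification of Ref.~\cite{AHH}, an on-shell vertex of two equal-mass spin-3/2 particles and a massless boson
of helicity $h$ is $(n\cdot p_1)^h$ times a homogeneous cubic in $\alpha$ and $\beta$. We write it as
\begin{equation}\label{multi}
(n\cdot p_1)^h\sum_{l=0}^3g_{h,l}\,\alpha^{3-l}(\beta-\alpha)^l .
\end{equation}
By Hermiticity, the coefficients for the opposite helicity have the same moduli. The bilinear $n\cdot K$ is independent
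of $\zeta$, so it equals its forward value $-2i(n\cdot p_1)\alpha/m$. Using also
$\epsilon_1\cdot\epsilon_2=-8\alpha\beta$ and~(\ref{Z}), we find from~(\ref{Tj}) and~(\ref{jt})
\begin{equation}\label{nj}
n_\mu n_\nu T^{\mu\nu}\propto\alpha^3,\qquad
n\cdot j\propto\frac{2e}m\alpha^2\beta+\alpha(\alpha-\beta)\left[(a+b)\alpha+(a^*-b^*)\beta\right].
\end{equation}
Here $a=a_0\pm ia_5$ and $b=b_0\pm ib_5$ are the eigenvalues of $\mathsf a$ and $\mathsf b$ on the chirality of $\alpha$.
The Pauli terms thus supply arbitrary $g_{1,1}$ and $g_{1,2}$, with $g_{1,2}\propto a^*-b^*$. Non-minimal operators are
$O(k^h)$, so they cannot change $g_{1,0}$, $g_{2,0}$ or $g_{2,1}$. Every theory~(\ref{L}) therefore has the on-shell
vertices of Section 2.2, for some $a$ and $b$, plus three further multipoles. Define
\begin{equation}
\varrho^2=\kappa^2+e^2/m^2+|a|^2+|b|^2,\qquad \eta^2=|g_{1,3}|^2+|g_{2,2}|^2+|g_{2,3}|^2 .
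\end{equation}

At $k^2=0$ the residue of $\mathcal A$ factorizes, and the exchange of helicity $\pm h$ scales as $P^{\pm2h}$. For
$h=1,2$, the coefficient of $P^{4+2h}$ in $\Delta\mathcal A$ is thus a tensor product of two cubic polynomials in $\zeta$.
In each factor the coefficient of $\zeta^l$ has norm $\asymp|g_{h,l}|$. After rescaling $\zeta\to E\zeta$,
Eq.~(\ref{coef}) bounds the product by $B/E^{2h-2}$. For polynomials of bounded degree, the norm of a product is
comparable to the product of the norms. Hence $|g_{h,l}|^2\lesssim B/E^{2h+2l-2}$, and in particular
\begin{equation}\label{res}
|a-b|^2\lesssim B/E^4,\qquad \eta^2\lesssim B/E^6 .
\end{equation}
The on-shell cubic vertices fix $\mathcal A$ up to contact terms, and enter it quadratically. The three extra multipoles
therefore change $\mathcal S_{1,2}$ by at most $O(\varrho\eta+\eta^2)$.

We also need $\mathcal S_1$ on non-planar lines, for $\eta=0$. Multiplying each wave function in~(\ref{line}) by
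$z^{3/2}$ gives a family of the type~(\ref{family}), so $\mathcal S_1$ is the coefficient of $z^5$ in the cyclic sum
of~(\ref{z5}). By~(\ref{Z}) and~(\ref{table}), graviton exchange contributes
$\frac14\kappa^2\omega(Cc+C'c')\delta_{12}\delta_{34}K\cdot K'$ per channel. The factor
$Cc+C'c'=\frac12\sum_i\cos2\phi_i$ is common to all channels, so~(\ref{flavor}) applies with $h_i=x_i^2\cos\theta_i$.
Including the photon, the coefficient of $z^5$ is
\begin{equation}\label{H0}
\omega\cyc\Pi_3x_3^2H_3,
\end{equation}
where, with $U=(a_0C'+a_5S')(b_5C-b_0S)$ and $U'$ its image under $(12)\leftrightarrow(34)$,
\begin{equation}
H_3=c\left[-\frac{\kappa^2}4C(CC'+SS')+\frac e{2m}(a_0C'+a_5S')+SU\right]+\big((12)\leftrightarrow(34)\big).
\end{equation}
Now use $C(CC'+SS')=C'+S(CS'-SC')$, together with $U-U'=(a_0b_0+a_5b_5)(CS'-SC')$ and $cS+c'S'=\Sigma$. This gives
\begin{equation}\label{H}
2H_3=I_1(cC'+c'C)+I_2(cS'+c'S)+I_3(CS'-SC')(cS-c'S')+\Sigma\,(U+U'),
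\end{equation}
with
\begin{equation}\label{Is}
I_1=\frac{ea_0}m-\frac{\kappa^2}2,\qquad I_2=\frac{ea_5}m,\qquad I_3=a_0b_0+a_5b_5-\frac{\kappa^2}2 .
\end{equation}
We have not used $\Sigma=0$ in deriving~(\ref{H}), a fact that will matter in Section 3.

With the flavors~(\ref{choice}), $\mathcal S_1=\omega(x_3^2H_3-x_1^2H_1)$. Two scattering angles suffice to isolate
$H_3$. The three sets of angles
\[
(\phi_i)=(0,0,0,0),\qquad (0,0,0,\tfrac\pi2),\qquad (\tfrac\pi8,\tfrac\pi8,-\tfrac\pi8,-\tfrac\pi8)
\]
all obey~(\ref{Sigma}), and give $2H_3=2I_1$, $I_2$ and $\sqrt2\,(I_1-I_3)$ respectively.
From~(\ref{SR}) and~(\ref{res}) it follows that, in every theory,
\begin{equation}\label{Ibound}
|I_1|+|I_2|+|I_3|\lesssim B/E^5+\varrho\eta .
\end{equation}

We can now close the estimates. Let $W=B/E^4+\varrho\eta$. Eq.~(\ref{S2}) with equal flavors gives $\kappa^2\lesssim W$.
Then~(\ref{Ibound}) gives $|ea_0|\lesssim W$ and $|a_0b_0+a_5b_5|\lesssim W$. Eq.~(\ref{S2}) with the
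flavors~(\ref{choice}) next gives $e^2\lesssim W$. Finally,~(\ref{res}) gives
$|a|^2+|b|^2=|a-b|^2+2(a_0b_0+a_5b_5)\lesssim W$. Altogether $\varrho^2\lesssim B/E^4+\varrho\eta$, and so
\begin{equation}\label{closed}
\varrho^2\lesssim B/E^4,\qquad |I_1|+|I_2|+|I_3|\lesssim B/E^5 .
\end{equation}
In particular $B\gtrsim e^2E^4$, and
\begin{equation}
\kappa^2=2ea_0-2I_1\lesssim e\sqrt B/E^2+B/E^5 .
\end{equation}
One of the two terms on the right must be $\gtrsim\kappa^2$. Hence $B\gtrsim\min\{\kappa^4E^4/e^2,\kappa^2E^5\}$, which
completes the lower bound in~(\ref{II}).

\section{Theories with the Optimal Cutoff}

We now keep only the minimal couplings, the Pauli terms~(\ref{Pauli}) and four-fermion counter-terms. Without the
photon, $\varrho=\kappa$.

\subsection{Amplitudes with External Bosons}

Purely bosonic amplitudes are $O(\kappa^2E^2)$. For those with two fermions we follow the St\"uckelberg method of
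Ref.~\cite{Rahman}. Substitute $\psi_\mu=\psi'_\mu+D_\mu\chi/m$, and impose an axial gauge on $\psi'$ along a generic
direction. In unitary-gauge wave functions and propagators, each $1/m$ multiplies a momentum that carries the vector
index. So $\psi'$ and $\chi$ have wave functions $O(E^{1/2})$ and propagators $O(1/E)$. Inverse powers of $m$ occur only
in vertices, at most one for each $\chi$.

Since $e\leq m\varrho$, the only cubic vertices of order $\varrho/m^2$ are
\begin{equation}
\frac{\kappa}{m^2}\,\mathcal G^{\mu\nu}\bar\chi\gamma_\mu\partial_\nu\chi,\qquad
\frac1{m^2}\,\partial_\mu F^{\mu\nu}\,\bar\chi Q\mathsf a\,\partial_\nu\chi,
\end{equation}
where $\mathcal G^{\mu\nu}$ is the linearized Einstein tensor of the canonical graviton. The corresponding $\mathsf b$
vertex is a total derivative by the Bianchi identity. Shifting the graviton and the photon by bilinears in $\chi$
removes both vertices. Afterwards, cubic vertices are $O(\varrho/m)$ and quartic vertices with two fermions are
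$O(\varrho^2/m^2)$. By dimensional analysis, every two-body amplitude with an external boson is $O(\varrho^2E^4/m^2)$.

\subsection{Minimal Couplings}

For four fermions, take $(P,k)=z(P_0,k_0)$ real in~(\ref{kin}), with fixed highest-weight states in the light-front
basis. A generic such state of particle 1 or 2 can be normalized so that $n\cdot\epsilon_i=n\cdot p_i$. Then
$w_i=\epsilon_i-p_i$ is orthogonal to $n$ and has a finite limit under the boost. The same holds for particles 3 and 4
with $\bar n$. These states span the spin space and satisfy~(\ref{family}). Hence, once~(\ref{ct}) is added,
$\mathcal A=O(\varrho^2E^5/m^3)$ in any dimension.

In $d=4$, the limits of $v_i/\sqrt z$ and $w_i$ have the form~(\ref{vw}), now with unconstrained complex $\phi_i$.
So~(\ref{H0}) is the complete $E^5$ term of the physical amplitude. For $N=1$ it vanishes, because all $\Pi_i$ do.
Together with~(\ref{lowI}), this proves~(\ref{I}). With gravity alone, a single Majorana field in four dimensions has
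the optimal cutoff $\sqrt{m\MP}$, and in every other case
\begin{equation}\label{cutI}
\Lambda\asymp\left(m^3\MP^{d-2}\right)^{1/(d+1)} .
\end{equation}

For the charged field with $a=b=0$, the photon does not contribute to~(\ref{H}). This theory therefore has
\begin{equation}\label{upA}
B(E)\lesssim\frac{e^2E^4}{m^4}+\frac{E^5}{m^3\MP^2}.
\end{equation}

\subsection{Non-Minimal EM Couplings}

The last term of~(\ref{H}), which the sum rule does not see, can be removed by a counter-term. Since
$\sum_i\epsilon_i=\sum_iw_i$ and $\det(q_1,q_2,q_3)=\pm4x_1x_2x_3$, we have
\begin{equation}
\det(\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4)=\pm z^3\omega\Sigma+O(z^2).
\end{equation}
Also, $x_3^2U=-(\bar v_3\mathsf av_4)(\bar v_1\mathsf b\hat\gamma v_2)$ for the spinors~(\ref{vw}), and
$\gamma^{\mu\nu\rho\sigma}$ is $\hat\gamma$ times the Levi-Civita symbol. The operator
\begin{equation}\label{ct2}
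\Omega_{\mu\nu}\,\bar\psi_\rho Q\,\mathsf b\,\gamma^{\mu\nu\rho\sigma}\psi_\sigma
\end{equation}
thus contributes $\pm4z^5\omega\Sigma\cyc\Pi_3x_3^2(U+U')+O(z^4)$. A real multiple of it cancels the last term
of~(\ref{H}). If all the $I$'s vanish, we are left with $\mathcal A=O(\varrho^2E^4/m^2)$.

Conversely, suppose $\mathcal A=O(E^4)$. The estimates~(\ref{res}) and~(\ref{closed}) used only this amplitude, and
letting $E\to\infty$ in them gives $\eta=I_1=I_2=I_3=0$. So \emph{counter-terms can reduce the four-fermion amplitude
to $O(E^4)$ if and only if}
\begin{equation}\label{iff}
\eta=0,\qquad ea_0=\frac{m}{2\MP^2},\qquad ea_5=0,\qquad a_0b_0+a_5b_5=\frac1{2\MP^2}.
\end{equation}

For every $e\neq0$ these conditions are solved by $a=m/(2e\MP^2)$ and $b=e/m$. This theory has
\begin{equation}\label{upB}
B(E)\lesssim\frac{e^2E^4}{m^4}+\frac{E^4}{e^2\MP^4}.
\end{equation}
Taking the better of~(\ref{upA}) and~(\ref{upB}) proves~(\ref{II}). For $e\ll1$ and $m\ll\MP$, the optimal cutoff of a
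charged, gravitating Rarita-Schwinger field is therefore
\begin{equation}\label{cutII}
\Lambda\asymp\begin{cases}
(m^3\MP^2)^{1/5},& e\leq(m/\MP)^{6/5},\\[2pt]
\sqrt e\,\MP,&(m/\MP)^{6/5}\leq e\leq m/\MP,\\[2pt]
m/\sqrt e,& e\geq m/\MP .
\end{cases}
\end{equation}
It reaches $\sqrt{m\MP}$ only when $e$ is of order $m/\MP$.

\subsection{Supergravity and the Causal Flat-Space Model}

The Pauli term of $\mathcal N=2$ gauged supergravity~\cite{FD} has $a=b=e/m$. The conditions $I_1=0$ and $I_3=0$ then
both reduce to $e=m/(\sqrt2\MP)$. This is the known charge-mass relation, and it checks the two conditions separately.
A related two-parameter family of cubic couplings appears in Ref.~\cite{Zinoviev}.

The gyromagnetic ratio is $g=\frac23+\frac{4ma_0}{3e}$, as one sees from~(\ref{nj}) by interpolating between the
minimal value $\frac23$ and the supergravity value 2. The condition $I_1=0$ thus reads
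\begin{equation}
g=\frac23\left(1+\frac{m^2}{e^2\MP^2}\right).
\end{equation}
Without gravity, any $g\neq\frac23$ forces growth at least as fast as $E^5$.

This applies to the causal flat-space model of Ref.~\cite{PR2}, whose cubic vertex has $a=b=e/m$.
By~(\ref{closed}), $B\gtrsim e^2E^5/m^5$ in that model. The counter-term~(\ref{ct}) attains this rate. The model's
$(e^2/m^3)F^2\bar\psi\psi$ vertex does not spoil it, since each fermion wave function is $O(E^{3/2}/m)$. The optimal
cutoff of the model is thus $m/e^{2/5}$, which is higher than the estimate $m/e^{1/3}$ of Ref.~\cite{Rahman}. Being
quartic in $\psi$, the counter-term leaves the causal linear equations unchanged.

\section{Remarks}

We have found the optimal two-body cutoff of a massive Rarita-Schwinger field coupled to gravity in any dimension, and
to gravity and EM in four. The gravitational bound in~(\ref{old}) is sharp for one Majorana field, but a second flavor
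lowers it parametrically unless a photon is present with $e\sim m/\MP$.

For one Majorana field, light scalars can postpone strong coupling to the Planck scale~\cite{Casalbuoni}. For $N\geq2$
they cannot remove even the $E^5$ growth. On the planar line, $p_{1,2}=\pm p_*+(z-z_3)q_{1,2}$ with
$p_*\perp q_1,q_2$. The complex boost $q_1\to tq_1$, $q_2\to q_2/t$ multiplies $\psi_1$ and $\psi_2$ by $t^{\pm3/2}$.
Setting $t=-1$ shows that any vertex with a scalar is even in $z-z_3$. The scalar exchange diagram is then even too,
and does not contribute to $\mathcal S_1$. Section 2.1 goes through with the new denominators included in $\Delta$.
Spin-1/2 fields are not exchanged in $\mathcal A$ at all. Hence~(\ref{cutI}) survives the addition of finitely many
fields of spin 0 and 1/2, with constants that now depend on their number and on their masses in units of $m$.

Our results concern tree-level two-body scattering with a bounded number of derivatives. Including amplitudes with more
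legs can only strengthen the upper bounds on the cutoff, but we have not shown that the bounds are then still attained.
We have also imposed neither causality nor positivity. These further restrict the family~(\ref{iff}), and the analyses
of Refs.~\cite{Rahman,BPRS} point to its supergravity member.

\end{document}
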